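\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ov}{ov}

\begin{document}
\title{A sparse version of the Bollob\'as--Scott discrepancy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative discrepancy of two $n$-vertex graphs measures how far the number of common edges can be pushed from its average by placing the graphs on one vertex set. A theorem of Bollob\'as and Scott shows that it is $\Omega(n^{3/2})$ when both densities are bounded away from $0$ and $1$. This is tight, but for sparser graphs their bound loses polynomial factors. We determine the order of magnitude of the least possible relative discrepancy for densities of order $p$ and $q$, throughout the range $16/n\le p\le q\le 1/2$. For example, it is $p^{3/2}q^{1/2}n^{3/2}\sqrt{\log(1/p)}$ when $pqn\ge\log(1/p)$. We also solve the corresponding problem for regular graphs.
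\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discrepancy of graphs}
How evenly can the edges of a graph be distributed? Suppose that the edges of $K_n$ carry labels from $\{-1,1\}$, and call the absolute value of the sum of the labels on a subgraph its \emph{absolute discrepancy}. Erd\H{o}s and Spencer~\cite{ES} showed that some clique has absolute discrepancy $\Omega(n^{3/2})$. Erd\H{o}s, Goldberg, Pach and Spencer~\cite{EGPS} found the sparse form of this result: in a graph of density $p\le 1/2$ with more than $n$ edges, some vertex set $S$ spans a number of edges that differs from $p\binom{|S|}{2}$ by $\Omega(p^{1/2}n^{3/2})$.

Cliques can be replaced by the copies of a fixed $n$-vertex graph $F$. If $F$ is a tree of maximum degree at most $(1-\eps)(n-1)$, then some copy has absolute discrepancy $\Omega(\eps n)$, by a theorem of Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}. Christoph, Gishboliner and Krivelevich~\cite{CGK} recently extended this from trees to graphs without isolated vertices. For fixed $\eps$ and $d$-regular $F$ they obtained the optimal bound $\Omega(\sqrt d\,n)$.

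There are also results for incomplete host graphs. In particular, Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} found the minimum degree that forces a perfect $K_r$-tiling of linear absolute discrepancy. Their method of comparing templates is our starting point.

\subsection{Intersections of graphs}
Bollob\'as and Scott~\cite{BS} introduced a setting in which the labelling and the subgraph play symmetric roles.

\begin{define}
Let $G$ and $H$ be $n$-vertex graphs of densities $p$ and $q$, so $e(G)=p\binom n2$ and $e(H)=q\binom n2$. A \emph{placement} is a bijection $\pi:V(G)\to V(H)$. Its \emph{overlap} $\ov(\pi)$ is the number of edges of $G$ that it maps to edges of $H$. Set
$$\disc^+(G,H):=\max_\pi\ov(\pi)-pq\binom n2,\qquad \disc^-(G,H):=pq\binom n2-\min_\pi\ov(\pi).$$
The \emph{relative discrepancy} $\disc(G,H)$ is the larger of these two numbers.
\end{define}

Here $pq\binom n2$ is the average overlap. Complementing either graph exchanges $\disc^+$ and $\disc^-$, so one may assume that $p\le q\le1/2$.

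\begin{thm}[Bollob\'as and Scott~\cite{BS}]\label{bs}
If $G$ and $H$ are $n$-vertex graphs of densities $p,q\in[16/n,1-16/n]$, then
$$\disc^+(G,H)\disc^-(G,H)\ge 10^{-20}p^4(1-p)^4q^4(1-q)^4n^3.$$
\end{thm}

Thus $\disc(G,H)=\Omega(p^2q^2n^{3/2})$ for $p,q\le 1/2$. Some lower bound on the densities is needed, since a spanning star and a regular graph have the same overlap in every placement.

Theorem~\ref{bs} has been extended to weighted hypergraphs~\cite{BS2}, and relative discrepancy in dense hypergraphs was studied further in~\cite{LTY}. For two random graphs, the order of the relative discrepancy was found by Bollob\'as and Scott~\cite{BS3} and by Ma, Naves and Sudakov~\cite{MNS}.

Theorem~\ref{bs} has the right order when $p$ and $q$ are constants. It leaves open the basic extremal problem for sparse graphs: \emph{how small can $\disc(G,H)$ be, in terms of $n$, $p$ and $q$?} For instance, when $p=q\le n^{-3/8}$ the bound that it gives is less than $1$. To our knowledge, the correct dependence on the densities has not been determined before.

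\subsection{Our main results}
We solve this problem in the whole range of densities covered by Theorem~\ref{bs}. For $\lambda,L>0$ put
$$\psi(\lambda,L):=\begin{cases}\sqrt{\lambda L}&\text{if }\lambda\ge L,\\ L/\log(eL/\lambda)&\text{if }\lambda<L.\end{cases}$$
Roughly speaking, a Poisson variable of mean $\lambda$ exceeds its mean by $\psi(\lambda,L)$ with probability $e^{-L}$. In the next three theorems, $c>0$ and $n_0$ are absolute constants.

\begin{thm}\label{main}
Let $G$ and $H$ be graphs on $n\ge n_0$ vertices of densities $p$ and $q$, where $16/n\le p\le q\le1/2$. Then
\begin{equation}\label{m1}
\disc(G,H)\ge c\,pn\cdot\min\{pn,\ \psi(pqn,\log(1/p))\}
\end{equation}
and
\begin{equation}\label{m2}
\disc^+(G,H)\disc^-(G,H)\ge c\,p^3qn^3.
\end{equation}
\end{thm}

The bound \eqref{m1} is best possible, including its logarithmic factors. For all such $n,p,q$ it is attained, up to the constant, by graphs whose densities lie in $[p/2,p]$ and $[q/2,q]$. Under a divisibility condition the same graphs attain \eqref{m2} up to a factor $O(\log(1/p))$. As an illustration, if $p=q$ and $p^2n\ge\log n$, then the answer is $p^2n^{3/2}\sqrt{\log(1/p)}$, whereas Theorem~\ref{bs} gives $p^4n^{3/2}$.

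In our extremal pair, $G$ is a union of spanning stars. One may therefore ask what happens for regular graphs, and we answer this as well.

\begin{thm}\label{reg}
Let $G$ and $H$ be regular graphs on $n\ge n_0$ vertices of densities $0<p\le q\le1/2$. Then
$$\disc(G,H)\ge c\,n\cdot\min\{pn,\ \psi(pqn,\log(1/q))\}$$
and $\disc^+(G,H)\disc^-(G,H)\ge c\,pqn^3$.
\end{thm}

The first bound is again best possible up to the constant (see Proposition~\ref{ex2}). Note that the logarithm now involves the larger density.

Our tools also give a bound for labellings of $K_n$ in terms of the whole degree sequence. It yields both the $\Omega(\eps n)$ bound and, for fixed $\eps$, the $\Omega(\sqrt d\,n)$ bound of~\cite{CGK}.

\begin{thm}\label{deg}
Let $n\ge n_0$ and $4/n\le\eps\le1$, and let $F$ be an $n$-vertex graph with $\Delta(F)\le(1-\eps)(n-1)$. For every $f:E(K_n)\to\{-1,1\}$, some copy of $F$ has absolute discrepancy at least
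$$c\,\eps\sum_{v\in V(F)}\sqrt{\min\{d(v),\eps n\}}.$$
\end{thm}

Section~\ref{notation} fixes notation, and Section~\ref{extremal} contains the constructions. Probabilistic estimates and switching lemmas are collected in Section~\ref{useful}. We sketch the proof of Theorem~\ref{main} in Section~\ref{overview} and carry it out in Section~\ref{proof}. The other two theorems are proved in Section~\ref{others}, and Section~\ref{open} lists some questions.

\section{Notation and definitions}\label{notation}
Logarithms are natural and $n$ is sufficiently large. We write $X\gtrsim Y$ if $X\ge cY$ for an absolute constant $c>0$, and $X\asymp Y$ if $X\gtrsim Y\gtrsim X$. We often omit the arguments of $\disc$ and $\disc^\pm$. Let $G(uv)$ be $1$ if $uv\in E(G)$ and $0$ otherwise. Outside Section~\ref{extremal}, a \emph{pair} in a graph is an ordered pair of distinct vertices.

\begin{define}
The \emph{defect} of two disjoint pairs $P=(u,u')$ and $R=(w,w')$ in $G$ is
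$$\partial G(P,R):=G(uw)+G(u'w')-G(uw')-G(u'w).$$
If $P_1,\dots,P_r,R_1,\dots,R_t$ are pairwise disjoint, we call $(\partial G(P_i,R_j))_{i,j}$ a \emph{defect matrix} of $G$.
\end{define}

Reversing a pair changes the sign of its defects. So defect matrices are closed under permuting, deleting and negating rows and columns. They are also closed under transposition.

\begin{define}
For a pair $P=(u,u')$ in $G$ and $w\notin\{u,u'\}$, let $a_P(w):=G(uw)-G(u'w)$. Let $s^+(P)$ and $s^-(P)$ count the entries of $a_P$ equal to $1$ and $-1$, and let $s(P):=s^+(P)+s^-(P)$. The \emph{separation} of $P$ is
$$\rho(P):=\min\{s(P),\ n-2-s^+(P),\ n-2-s^-(P)\},$$
the number of entries of $a_P$ that differ from a most common value. We also write
$$\delta(P):=d(u)-d(u')=s^+(P)-s^-(P).$$
\end{define}

\begin{fact}\label{sep}
Let $P$ be a pair in $G$.
\begin{itemize}
\item[(i)] In any defect matrix, a row indexed by $P$ has at most $\rho(P)$ non-zero entries.
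\item[(ii)] A uniformly random pair $R$ disjoint from $P$ has $\partial G(P,R)\ne0$ with probability at least $2\rho(P)/(3n)$.
\item[(iii)] There are at least $\rho(P)/2$ disjoint pairs $R$, all disjoint from $P$, with $\partial G(P,R)\ne0$.
\end{itemize}
\end{fact}
\begin{proof}
We have $\partial G(P,(w,w'))=a_P(w)-a_P(w')$, which gives (i). A most common value of $a_P$ occurs at least $(n-2)/3$ times, which gives (ii). For (iii), note that $a_P$ is constant outside a maximal family of such pairs.
\end{proof}

Put $h(x):=\min\{x,\sqrt x\}$. This function is increasing and concave, so $h(x)\ge(x/y)h(y)$ for $0\le x\le y$. We need the following properties of $\psi$.

\begin{fact}\label{psi}
Let $L\ge\log2$ and $\psi=\psi(\lambda,L)$.
\begin{itemize}
\item[(i)] $\psi/L$ is an increasing function of $\lambda/L$, and $\psi(\mu,L)\asymp\psi$ whenever $\mu\asymp\lambda$.
\item[(ii)] If $\lambda\ge e^{-L}$, then $\psi\ge1/2$.
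\item[(iii)] $\psi\log(1+\psi/\lambda)\gtrsim L$.
\end{itemize}
\end{fact}
\begin{proof}
Part (i) follows from the definition, as do (ii) and (iii) when $\lambda\ge L$. Suppose that $y:=L/\lambda>1$. In (ii) we have $\log(ey)\le1+\log L+L\le2L$. For (iii), use $\psi/\lambda=y/\log(ey)\ge\sqrt y/2$.
\end{proof}

\section{The extremal examples}\label{extremal}
Take $b$ disjoint \emph{blocks} of $s$ vertices each. Between every two blocks place a uniformly random perfect matching, independently. The resulting graph $J(b,s)$ is $(b-1)$-regular.

\begin{lem}\label{lift}
Let $k\ge1$, $L\ge\log 2$ and $\lambda>0$. Let $\mathcal F$ be a family of at most $e^{4kL}$ graphs on the vertex set of $J=J(b,s)$. Suppose that $X_F:=|E(F)\cap E(J)|$ has mean at most $k\lambda$ for each $F\in\mathcal F$. Then there is an outcome of $J$ with $|X_F-\E X_F|\lesssim k\psi(\lambda,L)$ for all $F\in\mathcal F$.
\end{lem}
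\begin{proof}
We use a standard size-bias argument (see~\cite{AB}). Fix $F$ with $\mu:=\E X_F>0$, and let $M(\theta):=\E e^{\theta X_F}$.

Let $x$ and $y$ lie in different blocks. To sample $J$ conditioned on containing $xy$, sample $J$ and, if necessary, replace the matching edges $xy'$ and $x'y$ between these blocks by $xy$ and $x'y'$. This increases $X_F$ by at most $2$. Summing over the edges $xy$ of $F$ that join different blocks gives $M'(\theta)\le\mu e^{2\theta}M(\theta)$ for $\theta\ge0$, and the reverse inequality for $\theta\le0$.

Hence $\log M(\theta)\le\mu(e^{2\theta}-1)/2$ for all $\theta$. So $X_F/2$ obeys the Chernoff bounds for a Poisson variable of mean $\mu/2$, and
$$\PP(|X_F-\mu|\ge z)\le2\exp\left(-\frac z4\log\left(1+\frac z\mu\right)\right).$$
Take $z=Ck\psi(\lambda,L)$ for a large absolute constant $C$. By Fact~\ref{psi}(iii) the right-hand side is less than $e^{-4kL}$, so a union bound applies.
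\end{proof}

\begin{prop}\label{ex1}
Let $16/n\le p\le q\le1/2$. There are $n$-vertex graphs $G$ and $H$, with densities in $[p/2,p]$ and $[q/2,q]$ respectively, such that
$$\disc(G,H)\lesssim pn\cdot\min\{pn,\psi(pqn,\log(1/p))\}.$$
If $1/q$ is an integer dividing $n$, then also $\disc^+\disc^-\lesssim p^3qn^3\log(1/p)$.
\end{prop}
\begin{proof}
Put $\lambda:=pqn$, $L:=\log(1/p)$ and $k:=\lfloor p(n-1)/2\rfloor\ge0.4pn$. Let $G$ consist of all edges that meet a fixed $k$-set $K$. Then $k(n-k)\le e(G)\le k(n-1)$, so the density of $G$ is in $[p/2,p]$.

Let $s:=\lceil1/q\rceil$ and $b:=\lceil n/s\rceil$. Obtain $H$ from $J(b,s)$ by deleting $bs-n<s$ fixed vertices of one block. Every degree of $H$ is $b-1$ or $b-2$. As $qn/2\le b-2$ and $b-1\le q(n-1)$, the density of $H$ is in $[q/2,q]$.

There are at most $(en/k)^k\le e^{4kL}$ sets $S\subseteq V(H)$ of size $k$. For each of them,
$$\frac1s\binom k2-\frac k2\le\E\, e(H[S])\le\frac1s\binom k2\le k\lambda.$$
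By Lemma~\ref{lift} and Fact~\ref{psi}(ii), we can fix $H$ so that the numbers $e(H[S])$ differ from one another by $O(k\psi(\lambda,L))$. They also differ by at most $k^2$. A placement that maps $K$ to $S$ has overlap
$$\sum_{v\in S}d_H(v)-e(H[S]).$$
The sum varies by at most $k$, so the first assertion follows.

If $1/q$ is an integer dividing $n$, then $H$ is regular. Hence $\disc^+$ is at most the average of $e(H[S])$, which is at most $k\lambda$. So $\disc^+\disc^-\lesssim k^2\psi\min\{\lambda,\psi\}\le k^2\lambda L$, where $\psi=\psi(\lambda,L)$.
\end{proof}

\begin{prop}\label{ex2}
Let $2/n\le p\le q\le1/2$, where $1/p$ and $1/q$ are integers dividing $n$. There are a $(pn-1)$-regular graph $G$ and a $(qn-1)$-regular graph $H$ on $n$ vertices with
$$\disc(G,H)\lesssim n\cdot\min\{pn,\psi(pqn,\log(1/q))\}.$$
\end{prop}
\begin{proof}
Let $G:=J(pn,1/p)$, and let $H$ consist of $1/q$ disjoint cliques of order $qn$. There are at most $q^{-n}$ copies $F$ of $H$ on $V(G)$. At most $n/(2p)$ edges of $F$ lie within blocks, so
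$$p\,e(H)-n/2\le\E X_F\le p\,e(H)\le n\cdot pqn.$$
Apply Lemma~\ref{lift} with $k=n$, $\lambda=pqn$ and $L=\log(1/q)$. With Fact~\ref{psi}(ii), this gives an outcome in which all overlaps differ by $O(n\psi(\lambda,L))$. They also differ by at most $e(G)\le pn^2$.
\end{proof}

\section{Useful results}\label{useful}

\subsection{Random signs and random subsets}
We need two lower bounds on tail probabilities. The first is standard.

\begin{lem}\label{signs}
Let $1\le\ell\le j$ be integers. If at least $j$ non-zero integers are given independent uniform signs, then their sum is at least $\sqrt{j\ell}/3$ with probability at least $11^{-\ell}$.
\end{lem}
\begin{proof}
Split the integers into $\ell$ groups, each of size at least $\lfloor j/\ell\rfloor\ge j/(2\ell)$. The signed sum $S$ of a group is symmetric and satisfies $\E S^4\le3(\E S^2)^2$. By the Paley--Zygmund inequality, $S\ge\frac12\sqrt{j/(2\ell)}$ with probability at least $3/32>1/11$. The groups are independent.
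\end{proof}

\begin{lem}\label{tail}
Let $1\le r,r'\le m$ and $L\ge\log2$. Let $K$ be the size of the intersection of a uniformly random $r$-subset of $[m]$ with a fixed $r'$-subset, and put $\mu:=rr'/m$. There are integers $1\le\ell\le j$ with
$$\sqrt{j\ell}\gtrsim\min\{r,r',\psi(\mu,L)\}\qquad\text{and}\qquad 11^{-\ell}\,\PP(K\ge j)\gtrsim\min\{\mu,e^{-L}\}.$$
\end{lem}
\begin{proof}
If $\mu\ge L$, take $j:=\lceil\mu/2\rceil$ and $\ell:=\lceil L/3\rceil$. Since $\E K^2\le\mu+\mu^2$, the Paley--Zygmund inequality gives $\PP(K\ge j)\gtrsim1$. Also $11^{-\ell}\ge e^{-L}/11$.

Now let $\mu<L$, and take $j=\ell:=\lceil\min\{r,r',\psi(\mu,L)\}/12\rceil$. Draw the $r$ elements one at a time. Until $j$ of them have hit the fixed set, each draw does so with conditional probability at least $r'/(2m)$. So $\PP(K\ge j)$ is at least the probability of $j$ or more successes in $r$ independent trials with success probability $r'/(2m)$. Split these trials into $j$ groups of size at least $r/(2j)$, and require a success in each. This gives
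$$11^{-j}\,\PP(K\ge j)\ge\left(\frac{1-e^{-\mu/(4j)}}{11}\right)^j\ge\left(\frac{\min\{1,\mu/j\}}{88}\right)^j.$$
If $j=1$ we are done. Otherwise $j\le\psi(\mu,L)/6\le L$, and the right-hand side is at least $\exp(-5j\log(eL/\mu))\ge e^{-L}$.
\end{proof}

\subsection{Switching lemmas}
In this subsection $G$ and $H$ are arbitrary $n$-vertex graphs, and $H$ has density $q$. To \emph{switch} a pair $P$ of $G$ in a placement $\pi$ is to exchange the images of its two vertices. This changes the overlap by
\begin{equation}\label{gain}
g_P(\pi)=-\sum_{w\notin P}a_P(w)\,a_{\pi P}(\pi w),
\end{equation}
where $a_{\pi P}$ is computed in $H$. If $P_1,\dots,P_t$ are disjoint pairs and $\pi_I$ is obtained by switching all $P_i$ with $i\in I$, then
\begin{equation}\label{quad}
\ov(\pi_I)=\ov(\pi)+\sum_{i\in I}g_{P_i}(\pi)+\sum_{\{i,j\}\subseteq I}\partial G(P_i,P_j)\,\partial H(\pi P_i,\pi P_j).
\end{equation}
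Indeed, each edge meets at most two of the pairs, so $\ov(\pi_I)$ is a multilinear polynomial of degree at most two in the indicator vector of $I$. The coefficient for $\{i,j\}$ is the second difference $\ov(\pi)-\ov(\pi_{\{i\}})-\ov(\pi_{\{j\}})+\ov(\pi_{\{i,j\}})$. Only edges between $P_i$ and $P_j$ contribute to it, and they give the stated product.

\begin{lem}\label{compare}
If $A$ and $B$ are defect matrices of $G$ and $H$ with the same dimensions, then $\disc(G,H)\ge\frac14\big|\sum_{i,j}A_{ij}B_{ij}\big|$.
\end{lem}
\begin{proof}
Take a placement that maps the pairs indexing $A$ to the corresponding pairs indexing $B$. Form four placements by switching nothing, all row pairs, all column pairs, and both. By \eqref{quad}, their overlaps taken with signs $+,-,-,+$ sum to $\sum A_{ij}B_{ij}$. Each overlap is within $\disc(G,H)$ of the average.
\end{proof}

\begin{lem}\label{one}
Let $P$ and $P'$ be pairs in $G$ and $H$, and let $\pi$ be a uniformly random placement with $\pi P=P'$. Then
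$$\E|g_P(\pi)|\ge\frac{|\delta(P)\delta(P')|}{n}\qquad\text{and}\qquad\E|g_P(\pi)|\gtrsim h\left(\frac{\rho(P)\rho(P')}{n}\right).$$
\end{lem}
\begin{proof}
By \eqref{gain}, $\E g_P(\pi)=-\delta(P)\delta(P')/(n-2)$, which gives the first bound.

For the second, assume that $\rho(P)\rho(P')>0$. Take disjoint pairs $R_1,\dots,R_k$ as in Fact~\ref{sep}(iii). Let $K$ count the indices $j$ with $\partial H(P',\pi R_j)\ne0$. Each of these events has the same probability $\theta\ge2\rho(P')/(3n)$, and any two hold together with probability at most $2\theta^2$. So $\mu:=\E K\ge\rho(P)\rho(P')/(3n)$ and $\E K^2\le\mu+2\mu^2$. By H\"older's inequality,
$$\E\sqrt K\ge\mu^{3/2}/(\E K^2)^{1/2}\gtrsim h(\mu).$$

Now switch each $R_j$ independently with probability $1/2$. The new placement has the same distribution as $\pi$. Given $\pi$, its value of $g_P$ is a constant plus half of a sum of $K$ non-zero integers with independent uniform signs. Adding a constant to a symmetric variable does not decrease its expected absolute value. So Lemma~\ref{signs} with $\ell=1$ gives $\E|g_P|\gtrsim\E\sqrt K$.
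\end{proof}

The next lemma follows the approach of Bollob\'as and Scott~\cite{BS,BS2}: perform a random subset of the favourable switches.

\begin{lem}\label{many}
Let $P_1,\dots,P_t$ be disjoint pairs in $G$, and let $\pi$ be a uniformly random placement. Put
$$\Gamma:=\sum_i\E|g_{P_i}(\pi)|\qquad\text{and}\qquad Q:=4q\sum_{i<j}|\partial G(P_i,P_j)|.$$
If $\Gamma>0$, then
$$\disc\ge\frac{\Gamma}{10},\qquad\disc^+\disc^-\ge\frac{\Gamma^2}{96},\qquad\min\{\disc^+,\disc^-\}\ge\frac{\Gamma^2}{16(\Gamma+Q)}.$$
\end{lem}
\begin{proof}
Given $\pi$ and $\alpha\in[0,1]$, put each $i$ with $g_{P_i}(\pi)>0$ into $I$ independently with probability $\alpha$. We have $\E g_{P_i}=0$ and $\E|\partial H(\pi P_i,\pi P_j)|\le4q$. So by \eqref{quad},
$$\phi(\alpha):=\E\ov(\pi_I)-\E\ov(\pi)=\alpha\Gamma/2+\alpha^2\beta,$$
where $\beta$ does not depend on $\alpha$ and $|\beta|\le Q$. As $|\phi|\le\disc$ on $[0,1]$,
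$$\Gamma/2=4\phi(1/2)-\phi(1)\le5\disc\qquad\text{and}\qquad|\beta|=|2\phi(1)-4\phi(1/2)|\le6\disc.$$
For any $T\ge\max\{|\beta|,\Gamma/4\}$ we have $\disc^+\ge\phi(\Gamma/(4T))\ge\Gamma^2/(16T)$. Both $T=6\disc$ and $T=\Gamma+Q$ are admissible. Using the indices with $g_{P_i}(\pi)<0$ gives the same two bounds for $\disc^-$. Finally, $\disc^+\disc^-=\disc\cdot\min\{\disc^+,\disc^-\}$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{main}}\label{overview}
The argument of Balogh, Csaba, Pluh\'ar and Treglown~\cite[Claims 6.2 and 6.4]{BCPT} rests on a dichotomy. If two templates on the same vertices have different discrepancies, then exchanging many copies of one for the other produces a large discrepancy. Otherwise, comparing templates that differ by a transposition gives the identity
$$f(ab)+f(cd)=f(ac)+f(bd)$$
on the relevant cliques. This forces each such clique to be monochromatic apart from at most one spanning star.

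Defects measure the failure of this identity, and Lemmas~\ref{compare} and~\ref{many} perform the exchanges. We need a quantitative form of the other half of the dichotomy. Claim~\ref{hubs} says that either $G$ has many non-zero defects, or it contains $\Omega(pn)$ almost spanning stars.

If both graphs are far from regular, their degrees alone give enough discrepancy. So suppose that $H$ is close to regular. If $G$ has many non-zero defects, switching in a random placement suffices. If $G$ contains many large stars, it does not give the sharp bound. However, the centres of the stars yield a defect matrix of order $\Theta(pn)$ whose average entry is bounded away from zero. We compare it with a submatrix of a defect matrix of $H$, formed by taking random columns and then the best rows. This selection, in the spirit of~\cite{ES}, keeps only a $\Theta(p)$-proportion of the rows. That is the source of the factor $\psi(pqn,\log(1/p))$.

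\section{Proof of Theorem~\ref{main}}\label{proof}
Throughout, $\lambda:=pqn$ and $m:=\lfloor n/4\rfloor$. For a graph $H$ of average degree $D$, let
$$I(H):=\frac1n\sum_v|d(v)-D|.$$
Call $H$ \emph{nearly regular} if $I(H)\le D/12$.

\subsection{Finding defects}
\begin{claim}\label{near}
Let $H$ be nearly regular, with density $0<q\le1/2$ and average degree $D$.
\begin{itemize}
\item[(i)] A uniformly random pair has separation at least $D/8$ with probability at least $1/8$.
\item[(ii)] $H$ has an $m\times m$ defect matrix in which at least $m/112$ rows have at least $D/112$ non-zero entries each.
\end{itemize}
\end{claim}
\begin{proof}
Let $P=(u,u')$ be a uniformly random pair, and write $I=I(H)$. The function $x(1-x/(n-1))$ is $1$-Lipschitz on $[0,n-1]$, so
$$\E s(P)=\frac2n\sum_wd(w)\left(1-\frac{d(w)}{n-1}\right)\ge2D(1-q)-2I\ge D-2I.$$
Let $M:=\min\{s^+(P),s^-(P)\}=(s(P)-|\delta(P)|)/2$. As $\E|\delta(P)|\le2I$, we have $\E M\ge D/2-2I$. Since $M\le d(u)$, it follows that
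$$\E\min\{M,D\}\ge D/2-3I\ge D/4.$$
Hence $\PP(M\ge D/8)\ge1/8$. As $\rho(P)\ge M$, this proves (i).

For (ii), choose the $2m$ disjoint pairs uniformly at random. Condition on the pair $P$ indexing a given row. By Fact~\ref{sep}, the number of non-zero entries in that row is at most $\rho(P)$ and has mean at least $\rho(P)/7$. So it is at least $\rho(P)/14$ with probability at least $1/14$. Now use (i) and take expectations.
\end{proof}

By Claim~\ref{near}(i) and Lemma~\ref{one}, if $H$ is nearly regular then the quantity $\Gamma$ in Lemma~\ref{many} satisfies
\begin{equation}\label{Gamma}
\Gamma\gtrsim\sum_ih(q\rho(P_i)).
\end{equation}

\begin{claim}\label{hubs}
Let $G$ have density $16/n\le p\le1/2$, and put $t:=\lceil pn/200\rceil$. At least one of the following holds.
\begin{itemize}
\item[(a)] The average separation of a pair in $G$ is $\Omega(pn)$.
\item[(b)] $G$ has a $t\times t$ defect matrix whose average entry is at most $-1/5$.
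\end{itemize}
Moreover, the average separation is always $\Omega(p^2n)$.
\end{claim}
\begin{proof}
Call a vertex a \emph{hub} if its degree is at least $0.9(n-1)$.

Suppose first that there are at most $pn/8$ hubs. Let $U$ be the set of other vertices, and write $d_U$ for degrees in $G[U]$. Every pair $P$ in $U$ has $n-2-s^\pm(P)\ge n/20$, and so $\rho(P)\ge s(P)/20$. Each $w\in U$ has at least $0.1(n-1)-n/16\ge n/30$ non-neighbours in $U\setminus\{w\}$. Also $\sum_{w\in U}d_U(w)\ge\frac34pn(n-1)$. Therefore
$$\sum_{P\text{ in }U}s(P)\ge2\sum_{w\in U}d_U(w)\big(|U|-1-d_U(w)\big)\gtrsim pn^3,$$
and (a) holds.

Otherwise there are more than $pn/8\ge2$ hubs, and hence at least $2t$. Fix distinct hubs $u_1,\dots,u_t,w_1,\dots,w_t$. Choose distinct vertices $u'_1,\dots,u'_t,w'_1,\dots,w'_t$ uniformly from the other $n-2t\ge0.99n$ vertices. Then $\E G(u'_iw'_j)\le0.52$, while $\E G(u_iw'_j)$ and $\E G(u'_iw_j)$ are at least $0.89$. So
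$$\E\,\partial G\big((u_i,u_i'),(w_j,w_j')\big)\le1+0.52-1.78<-1/5,$$
and (b) holds. As defects are at least $-2$, this random matrix has at least $t^2/10$ non-zero entries in expectation. Fact~\ref{sep}(i) gives $\sum_i\E\rho((u_i,u'_i))\ge t^2/10$. Hence the sum of all separations in $G$ is at least $(n-2t)t^2/10$, which gives the final assertion.
\end{proof}

\subsection{When one graph is nearly regular}
In the next claim we do not assume that $p\le q$.

\begin{claim}\label{core}
Let $G$ and $H$ have densities $p,q\in[16/n,1/2]$, and let $H$ be nearly regular. Put $L:=\log(1/p)$. Then
$$\disc\gtrsim pn\cdot\min\{pn,qn,\psi(\lambda,L)\}\qquad\text{and}\qquad\disc^+\disc^-\gtrsim(pn)^2\lambda.$$
\end{claim}
\begin{proof}
Apply Claim~\ref{hubs} to $G$.

\smallskip
\noindent\emph{Case 1: (a) holds.}
By averaging, there are $\lfloor n/2\rfloor$ disjoint pairs $P_i$ with $\sum_i\rho(P_i)\gtrsim pn^2$. By \eqref{Gamma} and the concavity of $h$,
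$$\Gamma\gtrsim\sum_i\frac{\rho(P_i)}{n}\,h(qn)\gtrsim pn\sqrt{qn}.$$
Lemma~\ref{many} gives $\disc\gtrsim pn\sqrt{qn}$ and $\disc^+\disc^-\gtrsim(pn)^2qn\ge(pn)^2\lambda$.

It remains to check that $\psi(\lambda,L)\lesssim\sqrt{qn}$. If $\lambda\ge L$, this holds because $\lambda L=qn\cdot pL\le qn$. Suppose that $\lambda<L$. If $qn\le p^{-1/2}$, then $\lambda\le p^{1/2}$, so $\log(eL/\lambda)\ge L/2$ and $\psi(\lambda,L)\le2$. Otherwise $\psi(\lambda,L)\le L\le4p^{-1/4}\le4\sqrt{qn}$.

\smallskip
\noindent\emph{Case 2: (b) holds.}
Let $A$ be the $t\times t$ matrix in (b), and note that $t\asymp pn$. Let $B$ be the defect matrix of $H$ from Claim~\ref{near}(ii). Thus $\Omega(n)$ rows of $B$ have at least $r':=\lceil q(n-1)/112\rceil$ non-zero entries.

Apply Lemma~\ref{tail} with $r=t$. Here $\mu\asymp\lambda\ge16p$. With the resulting $j$ and $\ell$, put
$$z:=\sqrt{j\ell}/3\gtrsim\min\{pn,qn,\psi(\lambda,L)\}.$$
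Select $t$ columns of $B$ uniformly at random and give them independent uniform signs. By Lemmas~\ref{signs} and~\ref{tail}, each of the $\Omega(n)$ rows above has signed sum at least $z$ on the selected columns with probability $\Omega(p)$. So in some outcome $\Omega(pn)$ rows do. Keeping at most $t$ of them, we obtain a $k\times t$ defect matrix $B'$ of $H$ whose entries sum to at least $kz$, where $k\le t$ and $k\gtrsim pn$.

Form $A'$ by taking $k$ random rows of $A$ in random order and permuting the columns at random. Each entry of $A'$ has expectation equal to the average entry of $A$. Hence $\E\sum A'_{xy}B'_{xy}\le-kz/5$. By Lemma~\ref{compare}, $\disc\ge kz/20$, which is the first assertion. In particular, $\disc\gtrsim t$ by Fact~\ref{psi}(ii).

For the second assertion, let $P_1,\dots,P_t$ index the rows of $A$, and let $k_i$ be the number of non-zero entries in row $i$. Then $k_i\le\min\{t,\rho(P_i)\}$ and $\sum k_i\ge t^2/10$. By \eqref{Gamma},
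$$\Gamma\gtrsim\sum_i\frac{k_i}{t}\,h(qt)\gtrsim t\,h(\lambda).$$
If $\lambda\ge1$, then Lemma~\ref{many} gives $\disc^+\disc^-\gtrsim t^2\lambda$. If $\lambda<1$, then $\Gamma\gtrsim t\lambda$ and $Q\le4qt^2\lesssim t\lambda$. Now Lemma~\ref{many} gives $\min\{\disc^+,\disc^-\}\gtrsim t\lambda$. Multiplying by $\disc\gtrsim t$ completes the proof.
\end{proof}

\subsection{Completing the proof}
Let $p\le q$ be as in Theorem~\ref{main}. If $H$ is nearly regular, the theorem is Claim~\ref{core}.

Suppose next that $G$ is nearly regular. Claim~\ref{core}, with the graphs exchanged, gives $\disc^+\disc^-\gtrsim(qn)^2\lambda\ge p^3qn^3$ and
$$\disc\gtrsim qn\cdot\min\{pn,\psi(\lambda,\log(1/q))\}.$$
By Fact~\ref{psi}(i),
$$\frac{p\,\psi(\lambda,\log(1/p))}{q\,\psi(\lambda,\log(1/q))}\le\frac{p\log(1/p)}{q\log(1/q)}\le2,$$
so \eqref{m1} follows.

Finally, suppose that neither graph is nearly regular. By Jensen's inequality, a uniformly random pair $P$ in $G$ has $\E|\delta(P)|\ge I(G)$, and likewise in $H$. Choose $\lfloor n/2\rfloor$ disjoint pairs in $G$ with $\sum_i|\delta(P_i)|\ge\lfloor n/2\rfloor I(G)$. The first bound in Lemma~\ref{one} gives
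$$\Gamma\gtrsim I(G)I(H)\gtrsim pn\cdot qn.$$
By Lemma~\ref{many}, $\disc\gtrsim(pn)^2$ and $\disc^+\disc^-\gtrsim(pn)^2(qn)^2\ge p^3qn^3$. This proves Theorem~\ref{main}.\qed

\section{Proofs of Theorems~\ref{reg} and~\ref{deg}}\label{others}

\subsection{Regular graphs}
Let $G$ be $d$-regular and $H$ be $D$-regular, where $1\le d\le D\le qn$. Keep $\lambda$ and $m$ as before, and put $L:=\log(1/q)$. Let $A$ and $B$ be the $m\times m$ defect matrices of $G$ and $H$ given by Claim~\ref{near}(ii).

We now need to use linearly many rows of both matrices. To do so, we arrange them in groups whose members behave independently. Given a group of rows, call a column \emph{private} to one of them if that row is the only one in the group with a non-zero entry there.

\begin{claim}\label{groups}
There are positive integers $g\asymp1/q$, $r\asymp d$ and $r'\asymp D$ with the following property. Each of $A$ and $B$ has $\Omega(n/g)$ disjoint groups of $g$ rows, in which every row has at least $r$ private columns (in $A$) or $r'$ private columns (in $B$).
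\end{claim}
\begin{proof}
The matrix $B$ has $\Omega(nD)$ non-zero entries. By Fact~\ref{sep}(i), each row and each column has at most $2D$ of them. Let $g_0:=\lceil1/(20q)\rceil\le m$, and choose $\lfloor m/g_0\rfloor$ disjoint groups of $g_0$ rows at random.

Consider a non-zero entry. Its row lies in a group with probability at least $1/2$. Given this, its column fails to be private to that row with probability at most $2D(g_0-1)/(m-1)\le1/2$. So for some choice of groups, the numbers of private columns of the rows sum to $\Omega(nD)$.

No row has more than $2D$ private columns, so $\Omega(n)$ rows have $\Omega(D)$ of them. Hence $\Omega(n/g_0)$ groups contain $\Omega(g_0)$ such rows. The same argument applies to $A$, with $d$ in place of $D$. Discard rows so that all the chosen groups consist of the same number $g\asymp g_0$ of such rows. Private columns remain private.
\end{proof}

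Fix exactly $r$ or $r'$ private columns for each of these rows. Call these sets $C_i$ for a row $i$ of $A$, and $C'_k$ for a row $k$ of $B$. Couple $\Omega(n/g)$ groups of $A$ with distinct groups of $B$.

Apply Lemma~\ref{tail}, noting that $\mu\asymp\lambda\ge q$. With its $K$, $j$ and $\ell$, put
$$z:=\sqrt{j\ell}/3\gtrsim\min\{pn,\psi(\lambda,L)\},\qquad\theta:=\min\left\{11^{-\ell}\,\PP(K\ge j),\frac1{4g}\right\}\gtrsim\frac1g.$$
Choose a uniformly random permutation $\sigma$ of $[m]$ and independent uniform signs $\tau_1,\dots,\tau_m$. For rows $i$ and $k$ in coupled groups, let $C_{ik}:=C_i\cap\sigma^{-1}(C'_k)$ and
$$X_{ik}:=\sum_{x\in[m]}\tau_xA_{ix}B_{k\sigma(x)},\qquad Y_{ik}:=\sum_{x\in C_{ik}}\tau_xA_{ix}B_{k\sigma(x)}.$$

Consider one couple of groups. Its $g^2$ sets $C_{ik}$ are disjoint, and each $|C_{ik}|$ is distributed as $K$. Given $\sigma$, the events $Y_{ik}\ge z$ are independent. By Lemma~\ref{signs}, each has probability at least $11^{-\ell}$ if $|C_{ik}|\ge j$. For each $(i,k)$ with $|C_{ik}|\ge j$, use an extra independent coin to \emph{mark} $(i,k)$ on a subevent of $\{Y_{ik}\ge z\}$ of conditional probability exactly $\theta/\PP(K\ge j)$. Then each $(i,k)$ is marked with probability $\theta$.

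For $k\ne k'$, the variables $|C_{ik}|$ and $|C_{ik'}|$ count the elements of one random $r$-set in two disjoint sets. Conditioning on a larger value of one makes the other stochastically smaller. So $(i,k)$ and $(i,k')$ are both marked with probability at most $\theta^2$. By symmetry the same holds for $(i,k)$ and $(i',k)$ when $i\ne i'$.

\emph{Keep} a marked $(i,k)$ if it shares neither coordinate with another marked element. The expected number kept in this couple is at least
$$g^2(\theta-2g\theta^2)\ge g^2\theta/2\gtrsim g.$$
Whether $(i,k)$ is kept depends only on $\sigma$, the coins, and the signs indexed by the sets $C_{i'k'}$ of this couple. By privacy, $X_{ik}-Y_{ik}$ involves none of these signs. Summing over all couples, we get
$$\E\sum_{(i,k)\text{ kept}}X_{ik}=\E\sum_{(i,k)\text{ kept}}Y_{ik}\gtrsim nz.$$
No row is used twice. So in every outcome, the sum on the left is the inner product of a defect matrix of $G$ with a defect matrix of $H$. Lemma~\ref{compare} gives $\disc\gtrsim nz$, which is the first bound of Theorem~\ref{reg}. In particular, $\disc\gtrsim n$ by Fact~\ref{psi}(ii).

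The rows of $A$ supply $\Omega(n)$ disjoint pairs of separation $\Omega(d)$. For these pairs, \eqref{Gamma} gives $\Gamma\gtrsim n\,h(\lambda)$, while $Q\le4q\,e(G)\le2\lambda n$. If $\lambda\ge1$, Lemma~\ref{many} yields $\disc^+\disc^-\gtrsim\lambda n^2=pqn^3$. If $\lambda<1$, it yields $\min\{\disc^+,\disc^-\}\gtrsim\lambda n$, and we multiply by $\disc\gtrsim n$. This proves Theorem~\ref{reg}.\qed

\subsection{Labellings of the complete graph}
Let $F$ and $f$ be as in Theorem~\ref{deg}. Let $H$ be the graph of the edges with the less frequent label, and let $q\le1/2$ be its density. The copy of $F$ given by a placement $\pi$ has absolute discrepancy $|e(F)-2\ov(\pi)|$. If $q<1/4$, then by averaging this is at least $e(F)/2\ge\frac14\sum_v\sqrt{d(v)}$ for some $\pi$. So assume that $q\ge1/4$. Some copy has absolute discrepancy at least $\disc(F,H)$, so it suffices to bound this quantity.

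By the last assertion of Claim~\ref{hubs}, a positive proportion of the pairs in $H$ have separation $\Omega(n)$. By Lemmas~\ref{one} and~\ref{many}, any disjoint pairs $P_i$ in $F$ therefore satisfy
\begin{equation}\label{roots}
\disc(F,H)\gtrsim\sum_i\sqrt{\rho(P_i)}.
\end{equation}

Fix $u\in V(F)$, choose $u'\ne u$ uniformly, and let $P=(u,u')$. Then $s^+(P)\le d(u)$ and
$$\E s^+(P)=\sum_{w\in N(u)}\frac{n-1-d(w)}{n-1}\ge\eps d(u).$$
Moreover $n-2-s^\pm(P)\ge\eps(n-1)-1\ge\eps n/2$, so $\rho(P)\ge\min\{s^+(P),\eps n/2\}$. The function $\sqrt{\min\{x,\eps n/2\}}$ is concave and vanishes at $0$. Hence
$$\E\sqrt{\rho(P)}\ge\eps\sqrt{\min\{d(u),\eps n/2\}}.$$
Averaging \eqref{roots} over $\lfloor n/2\rfloor$ uniformly random disjoint pairs proves Theorem~\ref{deg}.\qed

\section{Open problems}\label{open}
We have determined the order of the relative discrepancy, but for the product of its two sides a logarithmic gap remains between \eqref{m2} and Proposition~\ref{ex1}.

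\begin{question}
For which $p$ and $q$ can $\disc^+(G,H)\disc^-(G,H)$ be as small as $O(p^3qn^3)$?
\end{question}

Our constructions match the given densities within a factor of two. Prescribing the numbers of edges exactly is a finer problem. Indeed, adding an incomplete star to the graph $G$ of Proposition~\ref{ex1} can increase the discrepancy considerably when $p$ is small.

\begin{question}
What is the order of the least relative discrepancy when $e(G)$ and $e(H)$ are prescribed exactly?
\end{question}

For hypergraphs, density alone does not force any discrepancy~\cite{BS2}, so an analogue of Theorem~\ref{reg} needs further assumptions.

\begin{question}
Which conditions on two regular $k$-uniform hypergraphs of densities $p,q\le1/2$ guarantee relative discrepancy $\Omega_k\big(\sqrt{pq}\,n^{(k+1)/2}\big)$?
\end{question}

\end{document}
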